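\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbb{I}}

\begin{document}

\title{Reduction of perturbative unitarity bounds to small representations for any stable scalar potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a model with $n$ real scalars, perturbative unitarity is usually imposed by bounding, from both sides, every eigenvalue of a scattering matrix with $n(n+1)/2$ rows. We prove that a smaller set of conditions is necessary and sufficient whenever the potential is bounded from below, for any symmetry group and any field content. All lower bounds can be dropped, and so can every channel whose representation has real dimension $8n$ or more. Linear growth in $n$ is optimal. The threshold falls to $3n/2$ for sums of squares, and for convex potentials the singlet channel suffices. We then give the complete bounds analytically in three models: the minimal left-right symmetric model including its $\beta$ couplings, the Pati-Salam model, and $SO(10)$ with a $\mathbf{210}$. The $300\times300$ Pati-Salam problem reduces to one $4\times4$ and one $2\times2$ matrix.
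\end{abstract}

\maketitle

\section{Introduction}

Extensions of the Standard Model often contain many scalars, and their quartic couplings are limited mainly by theory. Two requirements are standard. The potential must be bounded from below, and the $2\to2$ amplitudes must obey the perturbative unitarity bounds introduced by Lee, Quigg and Thacker~\cite{LQT}.

The scattering matrix can be generated automatically~\cite{ScannerS,SARAH,BounDS}. Benincasa's package \texttt{anyPUB}~\cite{anyPUB} does so for an arbitrary model and splits the matrix into blocks by permuting its rows and columns. Every block must then be diagonalised. For the Pati-Salam model part of the spectrum could only be found numerically in this way, and for grand unified theories even building the matrix is costly. A recent study of an $E_6$ model with 728 real scalars tested a submatrix and therefore obtained only necessary conditions~\cite{E6}. Its authors observe that singlet channels often dominate. We know of no general result that says which channels may safely be left out.

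This letter supplies such a result. Boundedness from below, combined with crossing symmetry, forces the eigenvalue of largest modulus to be positive and to occur in a representation of dimension $O(n)$, although dimensions of order $n^2$ are in general present. We also complete and correct the two applications of Ref.~\cite{anyPUB}, and treat an $SO(10)$ model with $22155$ two-particle states.

\section{Perturbative unitarity}

We use the setting of Ref.~\cite{anyPUB}: tree level, $s\to\infty$, and quartic scalar interactions only. For $n$ canonically normalised real fields,
\begin{equation}
V_4=\frac1{4!}\lambda_{ijkl}\,\phi_i\phi_j\phi_k\phi_l ,
\end{equation}
with $\lambda$ totally symmetric. Two-particle $s$-wave states are real symmetric $n\times n$ matrices, with $\langle X,Y\rangle=\tr X^TY$ and $\|X\|^2=\langle X,X\rangle$. Define
\begin{equation}
(MX)_{ij}=\tfrac12\lambda_{ijkl}X_{kl},\qquad Q(X)=\langle X,MX\rangle .
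\end{equation}
In the orthonormal basis $e_ie_i^T$, $(e_ie_j^T+e_je_i^T)/\sqrt2$, the operator $M$ is minus the usual amplitude matrix, including the factors $1/\sqrt2$ for identical particles. The $s$-wave is $a_0=-M/16\pi$, so $|\Ree a_0|\le1/2$ becomes
\begin{equation}
\label{eq:PU}
-8\pi\le\Lambda_i\le8\pi\quad\text{for every eigenvalue $\Lambda_i$ of $M$.}
\end{equation}
The total symmetry of $\lambda$ is crossing symmetry. It gives
\begin{equation}
\label{eq:traces}
\Tr M=Q(\id),\qquad \Tr M^2=\tfrac14\lambda_{ijkl}\lambda_{ijkl}.
\end{equation}
For $V_4=C_{ab}(\phi^TA_a\phi)(\phi^TA_b\phi)$, with $C$ and the $A_a$ symmetric, differentiation gives
\begin{equation}
\label{eq:Msq}
MX=C_{ab}\big(4A_a\langle A_b,X\rangle+8A_aXA_b\big).
\end{equation}

Let $G\subset O(n)$ be any compact group, gauged or global, that leaves $V_4$ invariant. For each real irreducible representation (irrep) $\rho$, the operator $M$ preserves the space of two-particle states of type $\rho$. We call this space the channel $\rho$ and write $M_\rho$ for the restriction. By Schur's lemma $M_\rho$ is described by a matrix with one row per copy of $\rho$, as is familiar from isospin~\cite{GI,BounDS}. Let $d_\rho$ be the real dimension of $\rho$; a complex irrep and its conjugate count as one real irrep. Let $n_\rho\le n$ be the number of real fields in the multiplets that take part in the channel.

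\section{Derivation of the reduced set of bounds}
\label{sec:main}

We call the potential \emph{stable} if $V_4\ge0$ everywhere. Every renormalisable potential that is bounded from below is stable.

\medskip
\noindent\textbf{Theorem.} \emph{Let $V_4\not\equiv0$ be stable, and let $\Lambda$ be the largest eigenvalue of $M$.}
\begin{enumerate}
\item[(a)] \emph{No eigenvalue of $M$ lies below $-\Lambda$.}
\item[(b)] $\Tr M^2<8n\Lambda^2$.
\item[(c)] \emph{The conditions~\eqref{eq:PU} are equivalent to}
\begin{equation}
\label{eq:main}
\boxed{\;\Lambda_{\max}(M_\rho)\le8\pi\quad\text{for all $\rho$ with }d_\rho<8n_\rho\;}
\end{equation}
\item[(d)] \emph{If $V_4$ is a sum of squares of quadratic forms, $8n_\rho$ can be replaced by $3n_\rho/2$. If $V_4$ is convex, the singlet channel alone suffices.}
\end{enumerate}

\subsection{Lower bounds}

For a centred Gaussian vector with covariance $\Sigma\succeq0$, Wick's theorem gives $\E V_4=Q(\Sigma)/4$. Stability therefore implies $Q(\Sigma)\ge0$. Split a state into its positive and negative parts, $X=X_+-X_-$, and put $|X|=X_++X_-$. Then
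\begin{equation}
Q(X)+Q(|X|)=2Q(X_+)+2Q(X_-)\ge0 .
\end{equation}
Since $|X|$ and $X$ have the same norm, $-Q(X)\le\Lambda\|X\|^2$. This proves (a). It also shows that $\Lambda>0$ is the operator norm of $M$.

\subsection{The trace inequality}

The idea behind (b) is to pick a random point in field space and then fluctuate preferentially along directions of negative curvature. If $M$ had too many large eigenvalues, the mean of $V_4$ would become negative. Random starting points and descent along the Hessian are known tools for optimising polynomials~\cite{KN,Subag}, and our choice of the matrix $W$ below is inspired by operator scaling~\cite{Gurvits}.

Rescale $V_4$ so that $\Lambda=1$, and write $T=\Tr M^2$. Let $x$ be a standard Gaussian vector. The Hessian of $V_4$ at $x$ is $M(xx^T)=M\id+Z$, where
\begin{equation}
Z=M(xx^T-\id),\qquad \E Z=0,\qquad \E\|Z\|^2=2T .
\end{equation}

\emph{Step 1: a consequence of stability.} Given $x$, let $y$ be a centred Gaussian vector whose covariance $\Sigma(x)\succeq0$ is polynomial in $x$. Averaging over $y$ gives
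\begin{equation}
4\,\E_yV_4(x+y)=4V_4(x)+2\langle\Sigma,M\id+Z\rangle+Q(\Sigma).
\end{equation}
Put $S=\E\Sigma$ and $R=\Sigma-S$, and average over $x$. Using $Q(X)\le\|X\|^2$, we find
\begin{equation}
\label{eq:step1}
0\le Q(\id+S)+\E Q(R)+2\E\langle R,Z\rangle
\le\|\id+S\|^2+\E\|R\|^2+2\E\langle R,Z\rangle .
\end{equation}

\emph{Step 2: the covariance.} Fix $0<\epsilon<1$. For a constant symmetric matrix $W\succ0$, let $K(x)$ be the unique solution of $KW+WK=\epsilon Z$. It is symmetric. We take
\begin{equation}
\Sigma=(\id-K)W(\id-K)=W-\epsilon Z+KWK\succeq0 .
\end{equation}
Let $U=\E K^2$, and choose $W$ to minimise
\begin{equation}
F(W)=\epsilon\,\E\langle Z,K\rangle+\tr W=2\tr WU+\tr W\qquad\text{over }W\succeq\tfrac12\id .
\end{equation}
A minimum exists because $F$ is smooth and $F\ge\tr W$. Varying the equation for $K$ gives $\delta K\,W+W\delta K=-(K\delta W+\delta W K)$. Hence
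\begin{equation}
\epsilon\langle Z,\delta K\rangle=\langle K,\delta K\,W+W\delta K\rangle=-2\tr(\delta W K^2),\qquad
\delta F=\tr[\delta W(\id-2U)] .
\end{equation}
Every direction $\delta W\succeq0$ is allowed, and so are both directions $\pm(W-\frac12\id)$. At the minimum, therefore, $\id-2U\succeq0$ and $\tr[(W-\frac12\id)(\id-2U)]=0$. Both factors are positive semidefinite, so
\begin{equation}
\label{eq:KKT}
U\preceq\tfrac12\id,\qquad (W-\tfrac12\id)(\id-2U)=0 .
\end{equation}
In particular $U$ and $W$ commute. Define the non-negative numbers
\begin{equation}
r=\tr(\id-2U),\quad J=\tr WU,\quad p=\tr W^2U,\quad c=\E\tr WKWK .
\end{equation}
They satisfy
\begin{equation}
\label{eq:rel}
\tr W=2J+\frac r2,\quad \tr W^2=2p+\frac r4,\quad p+c=\epsilon^2T,\quad J\le\frac\epsilon2\sqrt{T(n-r)} .
\end{equation}
The first two relations follow from Eq.~\eqref{eq:KKT}. The third is $\E\|KW+WK\|^2=2\epsilon^2T$. The fourth is the Cauchy-Schwarz inequality applied to $2J=\epsilon\E\langle Z,K\rangle$, with $\E\|K\|^2=(n-r)/2$.

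\emph{Step 3: the mean of $\Sigma$.} We have $S=W+P$, where $P=\E KWK$, $\tr P=J$ and $\langle W,P\rangle=c$. Moreover
\begin{equation}
\|P\|^2=\E\tr(PK\,WK)\le\big(\tr P^2U\big)^{1/2}\big(\tr W^2U\big)^{1/2}\le\|P\|\sqrt{p/2},
\end{equation}
so $\|P\|^2\le p/2$. Expanding the square and using Eq.~\eqref{eq:rel},
\begin{equation}
\label{eq:mean}
\|\id+S\|^2\le n+\tfrac54r+6J+\tfrac52p+2c .
\end{equation}

\emph{Step 4: the fluctuation of $\Sigma$.} We have $R=-\epsilon Z+\Psi$, with $\Psi=KWK-P$. Appendix~\ref{app:wick} shows that
\begin{equation}
\label{eq:moments}
\E\langle\Psi,Z\rangle\le4J,\qquad \E\|\Psi\|^2\le\tfrac12p+13\epsilon^2J .
\end{equation}
These two estimates rely on crossing symmetry. They give
\begin{align}
\E\|R\|^2+2\E\langle R,Z\rangle&=(2\epsilon^2-4\epsilon)T+2(1-\epsilon)\E\langle\Psi,Z\rangle+\E\|\Psi\|^2\nonumber\\
&\le(2\epsilon^2-4\epsilon)T+(8-8\epsilon+13\epsilon^2)J+\tfrac12p .
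\label{eq:fluct}
\end{align}

\emph{Step 5: conclusion.} Insert Eqs.~\eqref{eq:mean} and~\eqref{eq:fluct} into Eq.~\eqref{eq:step1}, and use $3p+2c\le3\epsilon^2T$:
\begin{equation}
(4\epsilon-5\epsilon^2)T\le n+\tfrac54r+(14-8\epsilon+13\epsilon^2)J .
\end{equation}
For $\epsilon=1/5$ the last bracket is less than 13. With the bound on $J$ and $ab\le a^2/4+b^2$,
\begin{equation}
0.6\,T\le n+1.25\,r+1.3\sqrt{T(n-r)}\le n+1.25\,r+0.25\,T+1.69\,(n-r)\le0.25\,T+2.69\,n .
\end{equation}
Thus $T\le\frac{269}{35}n<8n$, which proves (b).

\subsection{Selection of the channels}

The eigenspace of $\Lambda$ is $G$-invariant, so it contains a copy of some irrep $\rho$. Set to zero the multiplets that do not take part in this channel. The resulting potential has $n_\rho$ fields and is stable. Its scattering operator is a compression of $M$ to a subspace containing that copy. Its largest eigenvalue is therefore still $\Lambda$, with multiplicity at least $d_\rho$. By (b), $d_\rho\Lambda^2<8n_\rho\Lambda^2$. Together with (a), this proves (c).

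Now let $V_4=\sum_a(\phi^TA_a\phi)^2$, so that $\lambda_{ijkl}=8\sum_a(A_{a,ij}A_{a,kl}+\text{two permutations})$. Equations~\eqref{eq:traces} and~\eqref{eq:Msq} give $\Tr M^2=12\sum_aQ(A_a)$ and $Q(\id)\ge8\sum_a\|A_a\|^2$. Hence
\begin{equation}
\label{eq:sos}
\Tr M^2\le12\Lambda\sum_a\|A_a\|^2\le\tfrac32\Lambda\,Q(\id)\le\tfrac32\,n\Lambda\Lambda_0 ,
\end{equation}
where $\Lambda_0$ is the largest singlet eigenvalue. Restricting the fields as before, we get $d_\rho\Lambda\le\frac32n_\rho\Lambda_0$. If $d_\rho\ge3n_\rho/2$, then $\Lambda=\Lambda_0$ and the channel $\rho$ is not needed.

For convex $V_4$ we use the Perron-Frobenius argument for positive maps~\cite{EHK}. Convexity means that $\lambda_{ijkl}u_iu_jv_kv_l\ge0$ for all $u,v$. Therefore $Q(|X|)-Q(X)=4\langle X_+,MX_-\rangle\ge0$. If $X$ has eigenvalue $\Lambda$, then so does $|X|$. The average of $|X|$ over $G$ has positive trace, so it is a non-zero singlet with eigenvalue $\Lambda$. This completes (d).

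\subsection{Sharpness}

Take $V_4=\sum_{i=1}^mx_i^2y_i^2$, with $n=2m$, and let $G$ consist of the signed permutations that preserve it. The non-zero eigenvalues are $4$ on $x_iy_i$ and $\pm2$ on $x_i^2\pm y_i^2$. The states $x_iy_i$ form one irrep of dimension $n/2$, and this irrep alone sets the bound. The threshold must therefore grow linearly with $n$, and singlets do not suffice in general. This example also gives equality in Eq.~\eqref{eq:sos}. We do not claim that the constant 8 is optimal.

Stability cannot be omitted from (b). Consider the tetrahedral interaction $\phi_{abc}\phi_{ab'c'}\phi_{a'bc'}\phi_{a'b'c}$~\cite{CT}, with $n=N^3$. Its tensor $\lambda$ is a sum of 24 products of Kronecker deltas. Each product has $N^6$ unit entries and has norm $N$ as a matrix acting on pairs. Thus $\max_i|\Lambda_i|\le12N$ and $\Tr M^2\ge6N^6$, so that $\Tr M^2/(n\max_i\Lambda_i^2)\ge N/24$ is unbounded.

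\section{Discussion}

The tools of Refs.~\cite{ScannerS,SARAH,anyPUB} test every channel. \texttt{BounDS}~\cite{BounDS} uses isospin to remove repeated eigenvalues in models of electroweak singlets and doublets. The theorem also removes inequivalent channels, and it does so for any group. Stability and unitarity are normally imposed as separate lists, as in the recent analysis of Ref.~\cite{ALRM}; part (a) shows that the first list already makes the lower bounds of the second follow from its upper bounds. The remaining conditions state that $8\pi-M_\rho$ is positive semidefinite, which can be tested with principal minors~\cite{BRS}.

A bound on $\lambda_{ijkl}\lambda_{ijkl}$ that is linear in $n$ is known at one-loop fixed points in $4-\epsilon$ dimensions~\cite{RS}. It follows from the fixed-point equation, whereas (b) holds for all stable couplings. Bounds on large multiplets from gauge interactions~\cite{ML} are complementary to ours.

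We now turn to three models. In the first two, $n$ is too small for the threshold $8n_\rho$ to remove a channel, so we compute all blocks and eliminate the redundant ones directly. The blocks are derived in Appendix~\ref{app:blocks}. Both models contain a bidoublet $\Phi$. With $\tilde\Phi=\sigma_2\Phi^*\sigma_2$, its self-interaction is $V_\Phi=C_{ab}k_ak_b$ for a real symmetric $3\times3$ matrix $C$, and we write
\begin{equation}
k_0=\Tr\Phi^\dagger\Phi,\quad k_1+ik_2=\Tr\tilde\Phi^\dagger\Phi,\quad
\eta={\rm diag}(1,-1,-1),\quad \mu=2\tr\eta C .
\end{equation}

\subsection{Minimal left-right symmetric model}

Besides $\Phi$, the model has two triplets $\Delta_{L,R}$ with $B-L=2$. Let $N_X=\Tr\Delta_X\Delta_X^\dagger$, $D_X=\Tr\Delta_X\Delta_X$ and $g=\lambda_{10}+i\lambda_{11}$. In the notation of Ref.~\cite{anyPUB}, the potential of Ref.~\cite{DGKO} is
\begin{align}
V_4={}&\lambda_1k_0^2+2\lambda_2(k_1^2-k_2^2)+\lambda_3(k_1^2+k_2^2)+2\lambda_4k_0k_1
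+\lambda_5(N_L^2+N_R^2)+\lambda_6(|D_L|^2+|D_R|^2)\nonumber\\
&+\lambda_7N_LN_R+\lambda_9k_0(N_L+N_R)
+\lambda_{12}\Tr\big[\Phi\Phi^\dagger\Delta_L\Delta_L^\dagger+\Phi^\dagger\Phi\Delta_R\Delta_R^\dagger\big]\nonumber\\
&+\Big\{\lambda_8D_RD_L^*+g\big(N_L\Tr\Phi^\dagger\tilde\Phi+N_R\Tr\tilde\Phi^\dagger\Phi\big)\nonumber\\
&\qquad+\Tr\big[(\beta_1\Phi\Delta_R\Phi^\dagger+\beta_2\tilde\Phi\Delta_R\Phi^\dagger+\beta_3\Phi\Delta_R\tilde\Phi^\dagger)\Delta_L^\dagger\big]+\text{h.c.}\Big\},
\end{align}
with real $\lambda_i$ and $\beta_i$. Unitarity in this model was studied in Ref.~\cite{Mondal} and revised in Ref.~\cite{anyPUB}, whose potential omits the $\beta_i$. We keep them.

Label the channels by $SU(2)_L\otimes SU(2)_R$ and $|B-L|$, and put $f=\lambda_9+\lambda_{12}/2$. The relevant blocks are
\begin{align}
M^+_{(1,1)_0}&=\begin{pmatrix}10\lambda_1+4\lambda_3&12\lambda_4&2\sqrt6f\\
12\lambda_4&2\lambda_1+24\lambda_2+8\lambda_3&4\sqrt6\lambda_{10}\\
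2\sqrt6f&4\sqrt6\lambda_{10}&8\lambda_5+4\lambda_6+3\lambda_7\end{pmatrix},\label{eq:LRfirst}\\
M^-_{(1,1)_0}&=\begin{pmatrix}2\lambda_1-24\lambda_2+8\lambda_3&4\sqrt6\lambda_{11}\\
4\sqrt6\lambda_{11}&8\lambda_5+4\lambda_6-3\lambda_7\end{pmatrix},\\
M_{(1,3)_0}=M_{(3,1)_0}&=\begin{pmatrix}2\lambda_1-4\lambda_3&\sqrt2\lambda_{12}\\ \sqrt2\lambda_{12}&2\lambda_5-4\lambda_6\end{pmatrix},\\
M^+_{(3,3)_0}&=\begin{pmatrix}2\lambda_1+4\lambda_3&4\lambda_4&\sqrt2\beta_1\\
4\lambda_4&2\lambda_1+8\lambda_2&\sqrt2(\beta_2+\beta_3)\\
\sqrt2\beta_1&\sqrt2(\beta_2+\beta_3)&\lambda_7+4\lambda_8\end{pmatrix},\\
M^-_{(3,3)_0}&=\begin{pmatrix}2\lambda_1-8\lambda_2&\sqrt2(\beta_2-\beta_3)\\ \sqrt2(\beta_2-\beta_3)&\lambda_7-4\lambda_8\end{pmatrix},\\
M^\pm_{(2,2)_2}&=\begin{pmatrix}f+\lambda_{12}\pm3\beta_3&2g\pm\frac32\beta_1\\ 2g^*\pm\frac32\beta_1&f-\lambda_{12}\pm3\beta_2\end{pmatrix},\\
M^\pm_{(1,1)_4}&=2\lambda_5+6(\lambda_6\pm\lambda_8).\label{eq:LRlast}
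\end{align}
They describe $5+12+45+32+4=98$ of the 210 states. The other eigenvalues are
\begin{equation}
\label{eq:LRrest}
2\lambda_5,\qquad2\lambda_5+4\lambda_6,\qquad\lambda_7,\qquad f\pm\sqrt{4|g|^2+\lambda_{12}^2/4},
\end{equation}
with degeneracies 20, 10, 18 and $2\times32$.

These last eigenvalues never constrain the model. Suppose that the blocks~\eqref{eq:LRfirst}--\eqref{eq:LRlast} obey Eq.~\eqref{eq:PU}. Their diagonal entries then show that $u=8\lambda_5+4\lambda_6$, $v=2\lambda_5-4\lambda_6$ and $3\lambda_7$ have modulus at most $8\pi$. The first two eigenvalues in Eq.~\eqref{eq:LRrest} equal $(u+v)/5$ and $(2u-3v)/5$. The final pair lies between the eigenvalues of $\frac12(M^+_{(2,2)_2}+M^-_{(2,2)_2})$.

For $\beta_i=0$ there are 21 distinct eigenvalues, as in Ref.~\cite{anyPUB}. That reference has $\lambda_{12}^2/2$ under the square root in Eq.~\eqref{eq:LRrest}. Crossing confirms our coefficient: an interaction $\Phi\Phi\Delta\Delta$ must contribute twice as much to $\Tr M^2$ through $\Phi\Delta\to\Phi\Delta$ as through $\Phi\Phi\leftrightarrow\Delta\Delta$. At $f=g=\beta_i=0$ our expressions give $48\lambda_{12}^2$ and $24\lambda_{12}^2$.

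\subsection{Pati-Salam model}

Under $SU(4)\otimes SU(2)_L\otimes SU(2)_R$ the scalars are $\Phi\sim(1,2,2)$ and $\phi_R\sim(4,1,2)$, the latter written as a $2\times4$ matrix. With $N_\phi=\Tr\phi_R^\dagger\phi_R$ and $\Phi^c=\tilde\Phi$, the potential of Refs.~\cite{GISS,anyPUB} is
\begin{align}
V_4={}&\lambda_1k_0^2+\Ree\big[\lambda_2(k_1-ik_2)^2+\lambda_3k_0(k_1-ik_2)\big]+(\lambda_4-2\Ree\lambda_2)(k_1^2+k_2^2)\nonumber\\
&+\lambda_{R1}N_\phi^2+\lambda_{R2}\Tr\big[(\phi_R^\dagger\phi_R)^2\big]
+\lambda_{R\Phi1}N_\phi k_0+N_\phi\Ree\big[\lambda_{R\Phi2}(k_1-ik_2)\big]
+\lambda_{R\Phi3}\Tr\big[\phi_R\phi_R^\dagger\Phi^\dagger\Phi\big].
\end{align}
Thus $\mu=2\lambda_1-4\lambda_4+8\Ree\lambda_2$. We define
\begin{equation}
C=\begin{pmatrix}\lambda_1&\frac12\Ree\lambda_3&\frac12\Imm\lambda_3\\
\frac12\Ree\lambda_3&\lambda_4-\Ree\lambda_2&\Imm\lambda_2\\
\frac12\Imm\lambda_3&\Imm\lambda_2&\lambda_4-3\Ree\lambda_2\end{pmatrix},\quad
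w=\begin{pmatrix}\lambda_{R\Phi1}+\frac12\lambda_{R\Phi3}\\ \Ree\lambda_{R\Phi2}\\ \Imm\lambda_{R\Phi2}\end{pmatrix},\quad
\begin{aligned}u&=18\lambda_{R1}+12\lambda_{R2},\\ v&=2\lambda_{R1}+8\lambda_{R2}.\end{aligned}
\end{equation}
The singlet and $SU(2)_R$-triplet blocks are
\begin{equation}
M_{\rm s}=\begin{pmatrix}12C-\mu\eta&4\sqrt2\,w\\4\sqrt2\,w^T&u\end{pmatrix},\qquad
M_{\rm t}=\begin{pmatrix}\mu&2\sqrt2\,\lambda_{R\Phi3}\\2\sqrt2\,\lambda_{R\Phi3}&v\end{pmatrix}.
\end{equation}
The whole spectrum is listed in Table~\ref{tab:PS}. No block is larger than $4\times4$, so every eigenvalue can be written in radicals.

\begin{table}[h]
\centering
\begin{tabular}{lccl}
Channel & Eigenvalues & Degeneracy & Block or value\\ \hline
$(1,1,1)$ & 4 & 1 & $M_{\rm s}$\\
$(1,1,3)$ & 2 & 3 & $M_{\rm t}$\\
$(1,3,1)$ & 1 & 3 & $\mu$\\
$(1,3,3)$ & 3 & 9 & $4C-\mu\eta$\\
$(6,1,1)$ & 1 & 12 & $2(\lambda_{R1}-\lambda_{R2})=(u-3v)/6$\\
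$(15,1,1)$ & 1 & 15 & $2(\lambda_{R1}+2\lambda_{R2})=(u+6v)/15$\\
$(15,1,3)$ & 1 & 45 & $2\lambda_{R1}=(2u-3v)/15$\\
$(10,1,3)$ & 1 & 60 & $2(\lambda_{R1}+\lambda_{R2})=(u+v)/10$\\
$(4,2,1)$ & 2 & 16 & $w_0\pm(|\lambda_{R\Phi2}|^2+9\lambda_{R\Phi3}^2/4)^{1/2}$\\
$(4,2,3)$ & 2 & 48 & $w_0\pm(|\lambda_{R\Phi2}|^2+\lambda_{R\Phi3}^2/4)^{1/2}$
\end{tabular}
\caption{The 18 eigenvalues of the Pati-Salam model. Degeneracies include conjugate states and account for all 300 states.}
\label{tab:PS}
\end{table}

Ref.~\cite{anyPUB} reports 23 distinct eigenvalues, ten of them analytic. Eight of those ten appear in the table. The other two, $\lambda_{R\Phi1}$ and $\lambda_{R\Phi1}+\lambda_{R\Phi3}$, are the $(4,2,3)$ pair at $\lambda_{R\Phi2}=0$ and are not eigenvalues for generic couplings. The gauge symmetry and the phase symmetry of $\phi_R$ allow at most 18 distinct values.

Only $M_{\rm s}$ and $M_{\rm t}$ are needed. Let $L$ be the larger of their operator norms. Their diagonal entries and columns give
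\begin{equation}
|u|,\,|v|,\,|\mu|\le L,\qquad 32|w|^2\le L^2,\qquad 8\lambda_{R\Phi3}^2\le L^2 .
\end{equation}
The four eigenvalues expressed through $u$ and $v$ then have modulus at most $2L/3$. Those in the last two rows have modulus at most $[2(|w|^2+9\lambda_{R\Phi3}^2/4)]^{1/2}\le\sqrt{5/8}\,L$. Finally,
\begin{equation}
\label{eq:convex}
4C-\mu\eta=\tfrac13(12C-\mu\eta)+\tfrac23(-\mu\eta)
\end{equation}
has norm at most $L$. Hence $\max_i|\Lambda_i|=L$ for all couplings.

For a stable potential, part (a) gives $\Lambda=L$. If $\Lambda$ occurs in $(1,3,1)$, then $M_{\rm t}$ has the diagonal entry $L$. If it occurs in $(1,3,3)$, Eq.~\eqref{eq:convex} shows that $12C-\mu\eta$ has expectation value $L$ in the same eigenvector. In either case $L$ is also an eigenvalue of $M_{\rm t}$ or $M_{\rm s}$. Perturbative unitarity of a stable Pati-Salam potential is therefore equivalent to two conditions:
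\begin{equation}
\boxed{\;\Lambda_{\max}(M_{\rm s})\le8\pi,\qquad
\mu+v+\sqrt{(\mu-v)^2+32\lambda_{R\Phi3}^2}\le16\pi\;}
\end{equation}
Neither can be dropped. If only $\lambda_{R1}>0$ is present, the first is stronger. If only $\lambda_{R2}=-2\lambda_{R1}>0$ are present, the potential is stable and $v=7u/3>0$, so the second is stronger.

\subsection{$SO(10)$ with a $\mathbf{210}$}

Let $\phi_{abcd}$ be real and totally antisymmetric, with canonical components for $a<b<c<d$. There are four patterns of quartic index contractions, and we write
\begin{align}
4V_4={}&a_0\Big(\frac{\phi_{abcd}\phi_{abcd}}{24}\Big)^2
+\frac{a_1}{36}\,\phi_{abce}\phi_{abcf}\phi_{ghie}\phi_{ghif}\nonumber\\
&+\frac{a_2}{16}\,\phi_{abcd}\phi_{abef}\phi_{ghcd}\phi_{ghef}
+\frac{a_3}{4}\,\phi_{abce}\phi_{abdf}\phi_{ghcf}\phi_{ghde},
\end{align}
where the $a_i$ are real couplings. The $22155$ two-particle states decompose as~\cite{Slansky}
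\begin{equation}
\mathbf1+\mathbf{45}+\mathbf{54}+\mathbf{210}+\mathbf{770}+(\mathbf{1050}+\overline{\mathbf{1050}})+\mathbf{4125}+\mathbf{5940}+\mathbf{8910}.
\end{equation}
The bracket is one real irrep of dimension 2100. Since $8n=1680$, only the first five channels enter Eq.~\eqref{eq:main}. Their eigenvalues are computed in Appendix~\ref{app:210}. A stable potential satisfies perturbative unitarity if and only if each of the following is at most $8\pi$:
\begin{equation}
\label{eq:210}
\begin{aligned}
\Lambda_{1}&=212a_0+368a_1+342a_2+504a_3,\\
\Lambda_{45}&=2a_0-16a_1+36a_2,\\
\Lambda_{54}&=2a_0+78a_1+132a_2+234a_3,\\
\Lambda_{210}&=2a_0+8a_1+24a_2-120a_3,\\
\Lambda_{770}&=2a_0+14a_1+36a_2+90a_3 .
\end{aligned}
\end{equation}

\section{Conclusions}

For every stable quartic potential of $n$ real scalars, the high-energy scattering matrix obeys $\Tr M^2<8n\Lambda^2$, and its largest eigenvalue $\Lambda$ is also the largest in modulus. Perturbative unitarity is therefore decided by upper bounds in representations of dimension below $8n$. This list of channels depends only on the symmetry and the field content, so it can be drawn up before any amplitude is computed.

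We have obtained the bounds of the minimal left-right symmetric model with all fifteen quartic couplings. For stable potentials, we have reduced the bounds of the Pati-Salam model to two conditions and those of the $\mathbf{210}$ of $SO(10)$ to five linear inequalities. The best constant in Eq.~\eqref{eq:main} lies between $1/2$ and $8$, and we have not determined it. Finite-energy effects, gauge and Yukawa interactions, and loops are outside the scope of the theorem.

\appendix

\section{Proof of Eq.~\eqref{eq:moments}}
\label{app:wick}

Work in an eigenbasis of $W$, with eigenvalues $\omega_i\ge1/2$. Put $A=KW^{1/2}$, so that $KWK=AA^T$. Then $A_{ij}=\alpha_{ijab}(x_ax_b-\delta_{ab})$, where
\begin{equation}
\alpha_{ijab}=\epsilon\,m_{ij}\,\frac{\lambda_{ijab}}2\quad\text{(no sum)},\qquad
m_{ij}=\frac{\sqrt{\omega_j}}{\omega_i+\omega_j},\qquad
\|\alpha\|^2=\tfrac12\E\|A\|^2=\frac J2 .
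\end{equation}
Here $\|\alpha\|^2$ is the sum of the squared entries.

A four-index tensor becomes a matrix when its indices are split into two pairs. By total symmetry and part (a), $\lambda/2$ has operator norm $\Lambda=1$ for every splitting. We claim that $\alpha$ has operator norm at most $\epsilon/\sqrt2$ for every splitting. For $(ij|ab)$ this follows from $m_{ij}\le1/(2\sqrt{\omega_i})\le1/\sqrt2$. For $(ia|jb)$, write $m_{ij}=\int_0^\infty ds\,e^{-s\omega_i}\sqrt{\omega_j}\,e^{-s\omega_j}$. For any matrices $X$ and $Y$,
\begin{equation}
|X_{ia}\alpha_{ijab}Y_{jb}|\le\epsilon\int_0^\infty ds\,\|e^{-sW}X\|\,\|W^{1/2}e^{-sW}Y\|\le\frac\epsilon{\sqrt2}\|X\|\|Y\| .
\end{equation}
The last step is the Cauchy-Schwarz inequality, with $\int e^{-2s\omega_i}ds\le1$ and $\int\omega_je^{-2s\omega_j}ds=1/2$. The splitting $(ib|ja)$ is identical, since $\alpha$ is symmetric in $a,b$.

For quadratic forms $q_k=x^Tu_kx-\tr u_k$ with symmetric $u_k$, Wick's theorem gives $\E q_1q_2=2\tr u_1u_2$ and
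\begin{align}
\E q_1q_2q_3&=8\tr u_1u_2u_3,\\
\E q_1q_2q_3q_4&=4\sum_{\text{3 pairings}}\tr u_iu_j\,\tr u_ku_l
+16\tr\big(u_1u_2u_3u_4+u_1u_2u_4u_3+u_1u_3u_2u_4\big).\label{eq:wick4}
\end{align}
Let hats denote matrices in the splitting $(ia|jb)$. The third moment is
\begin{equation}
\E\langle\Psi,Z\rangle=\E A_{ij}A_{kj}Z_{ki}=8\tr\big(\hat\alpha\hat\alpha^T\hat\lambda/2\big)\le8\|\alpha\|^2=4J .
\end{equation}

Next apply Eq.~\eqref{eq:wick4} to $\E\|AA^T\|^2=\E A_{ij}A_{kj}A_{kl}A_{il}$, numbering the factors from left to right. The pairing $(12)(34)$ gives $\|P\|^2$. The pairing $(14)(23)$ gives $\|\E A^TA\|^2=\tr W^2U^2\le p/2$.

The remaining terms have total weight $4+3\cdot16=52$. In each of them the four tensors fall into two couples whose members share two indices. The couples are $\{1,3\},\{2,4\}$ for the third pairing, $\{1,2\},\{3,4\}$ for the first two single traces, and $\{2,3\},\{1,4\}$ for the last one. Contracting a couple gives $BB^T$, where $B$ is $\alpha$ in some splitting, and
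\begin{equation}
\|BB^T\|^2\le\frac{\epsilon^2}2\|\alpha\|^2=\frac{\epsilon^2J}4 .
\end{equation}
Each term is the scalar product of two such tensors, up to a permutation of indices, so it is at most $\epsilon^2J/4$. Hence $\E\|\Psi\|^2=\E\|AA^T\|^2-\|P\|^2\le p/2+13\epsilon^2J$.

\section{Blocks of the models with a bidoublet}
\label{app:blocks}

Identify a state $X$ with the polynomial $q=\phi^TX\phi$. Then $Mq=q(\partial)V_4$. For a complex field, $q(\partial)$ means $z\to\partial/\partial z^*$ and $z^*\to\partial/\partial z$. We normalise states with $(q,q)=q^*(\partial)q$, which equals $2\|X\|^2$.

\subsection{Common terms}

Write $\Phi=z_\nu\tau_\nu/\sqrt2$ with $\tau=(\id,i\vec\sigma)$, so that $\tilde\Phi=z_\nu^*\tau_\nu/\sqrt2$. On the real and imaginary parts of $z$, the bilinears $k_a$ have the matrices $A_a=\frac12\id_4\otimes s_a$, with $s=(\id,\sigma_3,\sigma_1)$. The Pauli algebra gives
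\begin{equation}
C_{ab}s_as_cs_b=(2C-\tfrac12\mu\eta)_{dc}\,s_d,\qquad C_{ab}s_a\sigma_2s_b=\tfrac12\mu\,\sigma_2 .
\end{equation}
Apply Eq.~\eqref{eq:Msq} to $\id_4\otimes s_c$, to $O\otimes s_c$ with $O$ symmetric and traceless, and to $O\otimes i\sigma_2$ with $O$ antisymmetric. The results are $12C-\mu\eta$ on $(1,1)$, $4C-\mu\eta$ on $(3,3)$, and $\mu$ on $(3,1)$ and $(1,3)$.

Let $\chi$ have $m$ complex components and $SU(2)_R$ spin $j$. Consider the interaction
\begin{equation}
N_\chi\,w_ak_a+h\,\vec J_\chi\cdot\vec J_\Phi,\qquad
N_\chi=\chi^\dagger\chi,\quad \vec J_\chi=\chi^\dagger\vec T\chi,\quad \vec J_\Phi=\tfrac12\Tr\Phi\vec\sigma\Phi^\dagger .
\end{equation}
For $\phi_R$ we have $m=8$, $j=1/2$ and $h=2\lambda_{R\Phi3}$. For $\Delta_R$ we have $m=3$, $j=1$, $h=\lambda_{12}$ and $w=(f,2\lambda_{10},-2\lambda_{11})$. The triplet $\Delta_L$ is treated in the same way, with $SU(2)_L$ and $\lambda_{11}\to-\lambda_{11}$.

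The squared norms of $k_a$, $N_\chi$, $J_\Phi^a$ and $J_\chi^a$ are $4$, $m$, $1$ and $mj(j+1)/3=2$. The singlet mixing is therefore $2\sqrt m\,w$, and the triplet mixing is $\sqrt2h$. On the states $\chi z$ and $\chi z^*$, the operator $M$ has diagonal entries $w_0\pm ht$ and off-diagonal entries of modulus $(w_1^2+w_2^2)^{1/2}$. Here $t$ is the scalar product of the two spins, equal to $j/2$ for total spin $j+\frac12$ and to $-(j+1)/2$ for total spin $j-\frac12$. The eigenvalues are
\begin{equation}
w_0\pm\sqrt{w_1^2+w_2^2+h^2t^2}.
\end{equation}

\subsection{Pati-Salam model}

Writing $\phi=\phi_R$, the self-interaction acts as
\begin{align}
M(\phi_{iA}\phi_{jB})&=2\lambda_{R1}\phi_{iA}\phi_{jB}+2\lambda_{R2}\phi_{iB}\phi_{jA},\\
M(\phi_{iA}\phi^*_{jB})&=2\lambda_{R1}\big(\phi_{iA}\phi^*_{jB}+\delta_{ij}\delta_{AB}N_\phi\big)
+2\lambda_{R2}\big[\delta_{AB}(\phi\phi^\dagger)_{ij}+\delta_{ij}(\phi^\dagger\phi)_{BA}\big].
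\end{align}
Taking symmetric, antisymmetric, trace and traceless parts completes Table~\ref{tab:PS}.

\subsection{Left-right model}

Write $\Delta=y_a\sigma_a/\sqrt2$. The self-interaction of each triplet acts as
\begin{equation}
M(y_ay_b)=2\lambda_5y_ay_b+2\lambda_6\delta_{ab}D,\qquad
M(y_ay_b^*)=2\lambda_5(y_ay_b^*+\delta_{ab}N)+4\lambda_6y_a^*y_b .
\end{equation}
The couplings $\lambda_7$ and $\lambda_8$ add $3\lambda_7N_R$ to $MN_L$ and $6\lambda_8D_R$ to $MD_L$, and likewise for $L\leftrightarrow R$. They also give $M(y_{La}y_{Rb})=\lambda_7y_{La}y_{Rb}$.

The matrices $O^{ab}_{\nu\nu'}=\frac12\Tr\tau_\nu\sigma_b\tau_{\nu'}^\dagger\sigma_a$ are real, symmetric and traceless, with $\tr O^{ab}O^{cd}=4\delta_{ac}\delta_{bd}$. In terms of them the $\beta$ interactions read
\begin{equation}
\tfrac12\,y_{La}^*y_{Rb}\big(\beta_1z^*O^{ab}z+\beta_2z^*O^{ab}z^*+\beta_3zO^{ab}z\big)+\text{h.c.}
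\end{equation}
For $q=y^*_{La}y_{Rb}$ and $O=O^{ab}$ we obtain
\begin{equation}
Mq=\lambda_7q+4\lambda_8q^*+\tfrac12\big(\beta_1z^*Oz+\beta_2zOz+\beta_3z^*Oz^*\big).
\end{equation}
The squared norms of $q$, $z^*Oz$ and $zOz$ are 1, 4 and 8. The combinations $q\pm q^*$ give $M^\pm_{(3,3)_0}$.

The $(2,2)_2$ states are the entries of $F_R=\Phi\Delta_R$, $\tilde F_R=\tilde\Phi\Delta_R$, $F_L=\Delta_L\Phi$ and $\tilde F_L=\Delta_L\tilde\Phi$, each of squared norm $3/2$. The $\lambda_{12}$ invariant equals
\begin{equation}
\Tr\big[F_RF_R^\dagger+\tilde F_L\tilde F_L^\dagger\big]=k_0(N_L+N_R)-\Tr\big[\tilde F_R\tilde F_R^\dagger+F_LF_L^\dagger\big].
\end{equation}
The $\beta_{1,2,3}$ invariants are $\Tr F_RF_L^\dagger=\Tr\tilde F_R\tilde F_L^\dagger$, $\Tr\tilde F_RF_L^\dagger$ and $\Tr F_R\tilde F_L^\dagger$. The last two contain $z^*$ or $z$ twice, which supplies a factor of 2. Hence
\begin{align}
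MF_R&=(f+\lambda_{12})F_R+2g^*\tilde F_R+\tfrac32\beta_1F_L+3\beta_3\tilde F_L,\\
M\tilde F_R&=(f-\lambda_{12})\tilde F_R+2gF_R+\tfrac32\beta_1\tilde F_L+3\beta_2F_L .
\end{align}
The same equations hold after $F_R\leftrightarrow\tilde F_L$, $\tilde F_R\leftrightarrow F_L$. The bases $(F_R\pm\tilde F_L,\ \tilde F_R\pm F_L)$ give $M^\pm_{(2,2)_2}$.

\section{Eigenvalues for the $\mathbf{210}$}
\label{app:210}

Regard a state as an element of $\wedge^4\otimes\wedge^4$, where $\wedge^m$ denotes the antisymmetric rank-$m$ tensors of $SO(10)$. An irrep $(p,q)$ consists of a traceless tensor whose Young diagram has columns of lengths $p+q$ and $p-q$, multiplied by $4-p$ Kronecker deltas. The $\mathbf1,\mathbf{45},\mathbf{54},\mathbf{210},\mathbf{770}$ are $(0,0),(4,4),(1,0),(2,2),(2,0)$.

Let $\gamma$ contract one index of the first factor with one of the second. On $\wedge^m\otimes\wedge^m$ it obeys the $sl_2$ relation $[\gamma,\gamma^T]=10-2m$, and it preserves $(p,q)$. On the irrep $(p,q)$ in $\wedge^4\otimes\wedge^4$ it follows that
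\begin{equation}
\frac{(\gamma^T)^j\gamma^j}{j!^2}=g_j=\binom{4-p}{j}\binom{6-p+j}{j}.
\end{equation}
Let $e_l^{(m)}$ be the sum of the $\binom ml^2$ exchanges of $l$ indices between the two factors of $\wedge^m\otimes\wedge^m$. The sum of all transpositions acts as the content of the Young diagram, which gives $e_1^{(m)}=m-q-q^2$. Multiplying out the transpositions gives $(e_1^{(4)})^2=16-6e_1^{(4)}+4e_2^{(4)}$, so $e_2^{(4)}=6,-6,36$ for $q=0,2,4$.

There are three ways to split the fields of an invariant into two pairs. With our normalisation, each contributes $g_je_l^{(4-j)}$ to the eigenvalue, where $j$ indices are contracted within a pair and $l$ are exchanged. Therefore
\begin{equation}
\Lambda_{(p,q)}=a_0(g_4+2)+a_1\big(g_3+g_1+e_1^{(4)}\big)+a_2\big(2g_2+e_2^{(4)}\big)+a_3\big(g_2e_1^{(2)}+2g_1e_1^{(3)}\big),
\end{equation}
which yields Eq.~\eqref{eq:210}. As a check, include the four large irreps $(3,2),(3,0),(4,2),(4,0)$. For each $a_i$ the formula then satisfies $\sum_\rho d_\rho\Lambda_\rho=210\,\Lambda_1$, as Eq.~\eqref{eq:traces} requires.

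\begin{thebibliography}{99}
\bibitem{LQT} B.~W.~Lee, C.~Quigg and H.~B.~Thacker, Phys.\ Rev.\ D \textbf{16} (1977) 1519.
\bibitem{ScannerS} R.~Coimbra, M.~O.~P.~Sampaio and R.~Santos, arXiv:1301.2599.
\bibitem{SARAH} M.~D.~Goodsell and F.~Staub, arXiv:1805.07306.
\bibitem{BounDS} C.~T.~Lopes, A.~Milagre and J.~P.~Silva, \emph{Perturbative unitarity for models with singlet and doublet scalars}, arXiv:2510.02434.
\bibitem{anyPUB} N.~Benincasa, \emph{Systematic derivation of perturbative unitarity bounds for any models}, arXiv:2510.17997.
\bibitem{E6} M.~Carducci, D.~Meloni, G.~Ricciardi and V.~Susi\v{c}, \emph{Unveiling the 331 structure from $E_6$}, arXiv:2612.21878, Appendix~C.
\bibitem{GI} I.~F.~Ginzburg and I.~P.~Ivanov, Phys.\ Rev.\ D \textbf{72} (2005) 115010.
\bibitem{KN} S.~Khot and A.~Naor, SIAM J.\ Comput.\ \textbf{38} (2008) 1448.
\bibitem{Subag} E.~Subag, Commun.\ Pure Appl.\ Math.\ \textbf{74} (2021) 1021.
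\bibitem{Gurvits} L.~Gurvits, J.\ Comput.\ Syst.\ Sci.\ \textbf{69} (2004) 448.
\bibitem{EHK} D.~E.~Evans and R.~H{\o}egh-Krohn, J.\ London Math.\ Soc.\ \textbf{17} (1978) 345.
\bibitem{CT} S.~Carrozza and A.~Tanasa, arXiv:1512.06718.
\bibitem{ALRM} H.~Deka, Avnish, S.~K.~Garg and P.~Poulose, arXiv:2605.20794.
\bibitem{BRS} M.~P.~Bento, J.~C.~Rom\~ao and J.~P.~Silva, JHEP \textbf{08} (2022) 273.
\bibitem{RS} S.~Rychkov and A.~Stergiou, arXiv:1810.10541.
\bibitem{ML} A.~Milagre and L.~Lavoura, arXiv:2403.12914.
\bibitem{DGKO} N.~G.~Deshpande, J.~F.~Gunion, B.~Kayser and F.~I.~Olness, Phys.\ Rev.\ D \textbf{44} (1991) 837.
\bibitem{Mondal} T.~Mondal, U.~K.~Dey and P.~Konar, arXiv:1508.04960.
\bibitem{GISS} G.~F.~Giudice, G.~Isidori, A.~Salvio and A.~Strumia, arXiv:1412.2769.
\bibitem{Slansky} R.~Slansky, Phys.\ Rept.\ \textbf{79} (1981) 1.
\end{thebibliography}

\end{document}
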